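\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FM}{\F^{\ast M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Duoidal Tannaka duality by evaluation at the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a horizontal monoid $M$ in a duoidal category $\F$, Booker and Street proved that the bimonoid structures on $M$ classify, up to isomorphism, the enriched monoidal structures on right $M$-modules which lie over the vertical structure of $\F$.
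We give a direct proof.
The action of a module is itself a parametrized module morphism, so enrichment forces the action of $M\circ M$ on a vertical product of modules to be $M$-linear.
Evaluating this one equation at the unit of $M\circ M$ yields the comultiplication and shows that it determines the tensor product.
No Tannaka adjunction, endomorphism object or opmonoidal monad is needed, and the central bijection holds without closedness or limits.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the duoidal Tannaka theorem of Booker--Street \cite[Theorem 18]{BS}.
For a horizontal monoid $M$ in a duoidal $\V$-category $\F$, the theorem matches bimonoid structures on $M$ with isomorphism classes of monoidal structures on the enriched category $\FM$ of right modules for which the forgetful functor is strong monoidal into the vertical structure.
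Duoidal categories are the ``2-monoidal categories'' of Aguiar--Mahajan, who observed that the modules over a bimonoid form a monoidal category \cite[Section 6.6]{AM}.
Monoidal categories enriched in a duoidal base come from Batanin--Markl \cite{BM}.
The non-duoidal theorem goes back to Pareigis \cite{P81}.

The proof in \cite{BS} builds a monoidal $2$-category of enriched functors into $\F$, introduces tractable functors and their endomorphism monoids, and establishes a biadjunction $\mathrm{end}\dashv\mathrm{mod}$.
It then restricts to representable functors, shows that $\mathrm{end}$ is strong monoidal there, and passes to pseudomonoids.

Another approach goes through the correspondence of Moerdijk \cite{Moe} and McCrudden \cite{McC} between lifted monoidal structures and opmonoidal monads; for the monads induced by duoidal bimonoids see \cite{BCZ} and \cite{Bohm}.
One must then set up a second correspondence, between opmonoidal structures on $-\ast M$ and bimonoid structures on $M$.
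Vercruysse \cite[Section 3]{Ver} does this for suitably cocomplete braided categories whose unit is a regular generator.
In general the second correspondence fails unless the enrichment is carried along, as our closing example shows.

We use neither the biadjunction nor the monad.
Section \ref{modules} recalls how the vertical tensor product $\circ$ acts on monoids and modules.
Section \ref{liftings} unpacks the statement of the theorem: an isomorphism class of monoidal structures is a choice of $M$-actions on the objects $A\circ B$ and $\one$ making certain morphisms linear.
For this we describe enriched homs by parametrized morphisms $X\ast A\to B$, a device due to Wood \cite{Wood} (see also \cite{LW}).
The importance of such parameters for reconstruction in braided categories was shown by Pareigis \cite{P96}.

Section \ref{reconstruction} contains the argument.
Write $\triangleleft$ for the chosen action of $M$ on $A\circ B$, and a dot for the action of $M\circ M$, which is present in any case.
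The actions $A\ast M\to A$ and $B\ast M\to B$ are parametrized module morphisms out of $M$.
Their tensor product is therefore $M$-linear, which in the notation of elements reads
$$(p\cdot n)\triangleleft m=p\cdot(n\triangleleft m).$$
Putting $n=1$ gives $p\triangleleft m=p\cdot\delta(m)$, where $\delta(m)=1\triangleleft m$.
Multiplicativity of $\delta$ is a special case, and the comonoid axioms follow by evaluating at the unit once more.

The formula for $\delta$ and the last step are classical for algebras over a field (compare \cite{P81} and \cite[Section XI.3]{Kas}).
Putting $n=1$ is the familiar step in the proof of the Yoneda lemma, which \cite{BS} also uses, since $M$ represents the forgetful functor.
Our contribution is to notice that the displayed equation is a single instance of enriched functoriality, and that with it the classical calculation proves the whole duoidal theorem.

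\section{Modules in a duoidal $\V$-category}\label{modules}

Let $\F$ be a duoidal $\V$-category.
Monoids, bimonoids and categories enriched in $\F$ depend only on the underlying ordinary duoidal category, so $\V$ will not appear again.
Composition is denoted by juxtaposition.

Thus $\F$ has a \emph{horizontal} monoidal structure $\F_h=(\F,\ast,J)$, whose constraints we suppress, and a \emph{vertical} one $(\F,\circ,\one,a,\ell,r)$.
The functor $\circ:\F_h\times\F_h\to\F_h$ is lax monoidal by means of
$$\gamma:(X\circ Y)\ast(A\circ B)\longrightarrow(X\ast A)\circ(Y\ast B),\qquad \delta_0:J\longrightarrow J\circ J,$$
the object $\one$ is a monoid $(\one,\mu_0,\tau)$ in $\F_h$, and $a$, $\ell$, $r$ are monoidal natural transformations.
For $f:X\ast A\to A'$ and $g:Y\ast B\to B'$, put
$$f\diamond g=(f\circ g)\gamma\;:\;(X\circ Y)\ast(A\circ B)\longrightarrow A'\circ B'.$$

Monoids $(M,\mu,\eta)$ are always horizontal, modules are right modules, and morphisms of $M$-modules are called \emph{$M$-linear}.
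If $(A,\alpha)$ is a module and $X$ is any object then $X\ast A$ is a module with action $1\ast\alpha$.
A horizontal product will always carry this action on its last factor.
If $d:M\to N$ is a monoid morphism and $(P,\pi)$ is an $N$-module, we write $P_d$ for the $M$-module $(P,\pi(1\ast d))$.

Lax monoidal functors and monoidal natural transformations respect monoids and modules.
For an $M$-module $(A,\alpha)$ and an $N$-module $(B,\beta)$, this makes $M\circ N$ a monoid with multiplication $\mu\diamond\mu$ and unit $(\eta\circ\eta)\delta_0$, and makes $A\circ B$ an $(M\circ N)$-module with action $\alpha\diamond\beta$.
It also gives the following.
\begin{itemize}
\item[(a)] If $f:X\ast A\to A'$ is $M$-linear and $g:Y\ast B\to B'$ is $N$-linear then $f\diamond g$ is $(M\circ N)$-linear.
Indeed, $f\circ g$ is linear by naturality of $\gamma$, and $\gamma$ is linear by naturality and the axiom $\gamma(\gamma\ast1)=\gamma(1\ast\gamma)$.
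\item[(b)] For monoid morphisms $d$ into $M$ and $e$ into $N$, naturality of $\gamma$ gives $A_d\circ B_e=(A\circ B)_{d\circ e}$.
\item[(c)] The components of $a$, $\ell$, $r$ at monoids are monoid isomorphisms, and for actions $\alpha$, $\beta$, $\kappa$ we have
\begin{gather*}
a\,((\alpha\diamond\beta)\diamond\kappa)=(\alpha\diamond(\beta\diamond\kappa))(a\ast a),\\
\ell\,(\mu_0\diamond\alpha)=\alpha(\ell\ast\ell),\qquad r\,(\alpha\diamond\mu_0)=\alpha(r\ast r).
\end{gather*}
\end{itemize}

\begin{definition}
A \emph{bimonoid structure} on a monoid $M$ is a pair of monoid morphisms $\delta:M\to M\circ M$ and $\epsilon:M\to\one$ satisfying
\begin{equation}\label{comonoid}
a(\delta\circ1)\delta=(1\circ\delta)\delta,\qquad \ell(\epsilon\circ1)\delta=1_M,\qquad r(1\circ\epsilon)\delta=1_M.
\end{equation}
\end{definition}

\section{Liftings of the vertical structure}\label{liftings}

Fix a monoid $M$; from now on ``module'' and ``linear'' refer to $M$ unless qualified.
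We adopt the standing hypotheses under which \cite[Section 6]{BS} forms the $\F_h$-category $\FM$.
First, $\F$ is horizontally left closed, so that morphisms $X\to[A,B]$ transpose to morphisms $X\ast A\to B$.
Second, for modules $(A,\alpha)$ and $(B,\beta)$, the pair
$$[\alpha,1],\ \ [1,\beta](-\ast M)\;:\;[A,B]\longrightarrow[A\ast M,B]$$
has an equalizer $\FM(A,B)$.
The equalizer inclusions define the forgetful $\F_h$-functor $U:\FM\to\F_h$, which we omit from the notation on objects and morphisms.
By transposition,
\begin{equation}\label{hom}
\text{morphisms }X\to\FM(A,B)\text{ correspond to linear morphisms }X\ast A\to B.
\end{equation}

Recall from \cite{BM} and \cite[Section 5]{BS} what a monoidal structure means here.
The tensor product $\A\circ\B$ of $\F_h$-categories has pairs as objects and homs $\A(A,A')\circ\B(B,B')$.
Its unit $\overline{\one}$ has one object, with hom $\one$.
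A \emph{monoidal $\F_h$-category} is a pseudomonoid for this tensor product.
The \emph{vertical structure} on the $\F_h$-category $\F_h$ consists of
$$\hat\circ:\F_h\circ\F_h\longrightarrow\F_h,\qquad \ulcorner\one\urcorner:\overline{\one}\longrightarrow\F_h$$
and the constraints $a$, $\ell$, $r$.
These two $\F_h$-functors are given on objects by $\circ$ and $\one$, and on homs by the transposes of $\mathrm{ev}\diamond\mathrm{ev}$ and $\mu_0$.

\begin{definition}\label{over}
A \emph{monoidal structure on $\FM$ over $\F$} is a monoidal $\F_h$-category structure $(\boxtimes,E,\bar a,\bar\ell,\bar r)$ on $\FM$ together with a strong monoidal structure on $U$ into the vertical structure.
The latter consists of $\F_h$-natural isomorphisms $\varphi:A\circ B\to A\boxtimes B$ and $\varphi_0:\one\to E$ in $\F$ such that
\begin{equation}\label{strong}
\bar a\,\varphi(\varphi\circ1)=\varphi(1\circ\varphi)a,\qquad
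\bar\ell\,\varphi(\varphi_0\circ1)=\ell,\qquad
\bar r\,\varphi(1\circ\varphi_0)=r.
\end{equation}
An \emph{isomorphism} of two such structures consists of $\F_h$-natural module isomorphisms $\psi:A\boxtimes B\to A\boxtimes'B$ and $\psi_0:E\to E'$ which respect the constraints and satisfy $\psi\varphi=\varphi'$ and $\psi_0\varphi_0=\varphi'_0$.
\end{definition}

In the language of \cite{BS}, these are the pseudomonoid structures on $\mathrm{mod}\,M$ and their isomorphisms.
The next definition mentions no homs, so it makes sense in every duoidal category.

\begin{definition}
A \emph{lifting} consists of an $M$-action on $A\circ B$ for each pair of modules $A$, $B$, and an $M$-action on $\one$, such that:
\begin{itemize}
\item[(L1)] $f\diamond g$ is linear whenever $f:X\ast A\to A'$ and $g:Y\ast B\to B'$ are, and $\mu_0:\one\ast\one\to\one$ is linear;
\item[(L2)] $a_{A,B,C}$, $\ell_A$ and $r_A$ are linear for all modules $A$, $B$, $C$.
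\end{itemize}
\end{definition}

\begin{proposition}\label{normal}
Liftings are the same as monoidal structures on $\FM$ over $\F$ in which $\varphi$ and $\varphi_0$ are identities.
Each isomorphism class of monoidal structures over $\F$ contains exactly one of these.
\end{proposition}

\begin{proof}
Since $U$ is monic on homs, the equations for functoriality, naturality and coherence in $\FM$ can all be tested in $\F_h$.
So, by \eqref{hom}, to factor an $\F_h$-functor $G:\A\to\F_h$ through $U$ is to give actions on the objects $GK$ making each $\A(K,K')\ast GK\to GK'$ linear.
An $\F_h$-natural transformation between two functors so factored comes from $\FM$ exactly when its components are linear.

For $G=\ulcorner\one\urcorner$, the condition is that $\mu_0$ be linear.
For $G=\hat\circ\,(U\circ U)$, it is that $f_0\diamond g_0$ be linear for the evaluations $f_0:\FM(A,A')\ast A\to A'$ and $g_0:\FM(B,B')\ast B\to B'$.
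By \eqref{hom}, the linear $f$ and $g$ are precisely the composites $f_0(x\ast1)$ and $g_0(y\ast1)$, and for these
$$f\diamond g=(f_0\diamond g_0)((x\circ y)\ast1).$$
Hence the two conditions together are (L1).
When $\varphi$ and $\varphi_0$ are identities, \eqref{strong} says that the constraints are $a$, $\ell$, $r$, and these lie in $\FM$ exactly when (L2) holds.
This proves the first assertion.

Given any monoidal structure over $\F$, equip $A\circ B$ and $\one$ with the unique actions making $\varphi$ and $\varphi_0$ linear.
Transport $\boxtimes$, $E$ and the constraints along these module isomorphisms.
The $\F_h$-naturality of $\varphi$ and $\varphi_0$ says that the transported tensor and unit lie over $\hat\circ\,(U\circ U)$ and $\ulcorner\one\urcorner$, and \eqref{strong} says that the transported constraints are $a$, $\ell$, $r$.
So the given structure is isomorphic to a lifting.
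Finally, an isomorphism between liftings has $\psi=1$ and $\psi_0=1$ in $\F$, so the two liftings have the same actions.
\end{proof}

\section{Reconstruction of bimonoids}\label{reconstruction}

We begin with an observation which is valid in any monoidal category.

\begin{proposition}\label{unit}
Let $N$ be a monoid equipped with an $M$-action $\rho_N$, and put $d=\rho_N(\eta\ast1):M\to N$.
\begin{itemize}
\item[(i)] If $(P,\pi)$ is an $N$-module with an $M$-action $\rho_P$ for which $\pi:P\ast N\to P$ is $M$-linear, then $\rho_P=\pi(1\ast d)$.
\item[(ii)] If $\mu:N\ast N\to N$ is $M$-linear then $d$ is a monoid morphism.
\end{itemize}
\end{proposition}

\begin{proof}
Linearity of $\pi$ is commutativity of the square
$$\xymatrix{
P\ast N\ast M \ar[rr]^-{1\ast\rho_N} \ar[d]_-{\pi\ast1} && P\ast N \ar[d]^-{\pi}\\
P\ast M \ar[rr]_-{\rho_P} && P.
}$$
Precomposing with $1\ast\eta\ast1$ gives (i).
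For (ii), the action axioms give $d\eta=\eta$ and $d\mu=\rho_N(d\ast1)$.
The last morphism is $\mu(d\ast d)$, by (i) with $P=N$.
\end{proof}

In the other direction, any monoid morphism $d:M\to N$ is recovered from the action $\mu(1\ast d)$ of $N_d$ by precomposing with $\eta\ast1$.
Thus
\begin{equation}\label{faithful}
N_d=N_e\quad\text{implies}\quad d=e.
\end{equation}

\begin{proposition}\label{core}
For a monoid $M$ in any duoidal category, sending $(\delta,\epsilon)$ to the modules $(A\circ B)_\delta$ and $\one_\epsilon$ is a bijection from bimonoid structures on $M$ to liftings.
\end{proposition}

\begin{proof}
We first show that pairs of monoid morphisms $\delta:M\to M\circ M$, $\epsilon:M\to\one$ correspond bijectively to choices of actions satisfying (L1).
The actions coming from such a pair do satisfy (L1), because $f\diamond g$ is $(M\circ M)$-linear by (a), and $\mu_0$ is $\one$-linear by associativity.
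They determine the pair, by \eqref{faithful} with $N=M\circ M$ and $N=\one$.

Conversely, take any actions satisfying (L1).
For modules $(A,\alpha)$ and $(B,\beta)$, the morphisms $\alpha:A\ast M\to A$ and $\beta:B\ast M\to B$ are linear, by associativity of the actions.
Hence, by (L1),
$$\alpha\diamond\beta:(A\circ B)\ast(M\circ M)\longrightarrow A\circ B$$
is linear.
But this is the action of $M\circ M$ on $A\circ B$, and for $A=B=M$ it is the multiplication of $M\circ M$.
So Proposition \ref{unit}, with $N=M\circ M$ and $P=A\circ B$, provides one monoid morphism $\delta$ such that every chosen module $A\circ B$ is $(A\circ B)_\delta$.
With $N=P=\one$ and $\pi=\mu_0$, it provides a monoid morphism $\epsilon$ such that the chosen module $\one$ is $\one_\epsilon$.

It remains to show that (L2) is equivalent to \eqref{comonoid}.
By (b), the domains of $a_{A,B,C}$, $\ell_A$ and $r_A$ are the modules
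$$((A\circ B)\circ C)_{(\delta\circ1)\delta},\qquad(\one\circ A)_{(\epsilon\circ1)\delta},\qquad(A\circ\one)_{(1\circ\epsilon)\delta},$$
and the codomain of each is $P_e$, for the $N$-module $P$ and monoid morphism $e:M\to N$ in the table below.
By (c), each is a linear isomorphism from its domain to $P_d$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & P & N & d & e\\ \hline
a & A\circ(B\circ C) & M\circ(M\circ M) & a(\delta\circ1)\delta & (1\circ\delta)\delta\\
\ell & A & M & \ell(\epsilon\circ1)\delta & 1_M\\
r & A & M & r(1\circ\epsilon)\delta & 1_M
\end{array}$$
So (L2) says that $P_d=P_e$ in each row, for all $A$, $B$, $C$.
This holds if $d=e$.
Conversely, taking $A=B=C=M$ gives $N_d=N_e$, and then $d=e$ by \eqref{faithful}.
The three equations $d=e$ are \eqref{comonoid}.
\end{proof}

We return to the standing hypotheses of Section \ref{liftings}, with monoidal structures and their isomorphisms understood as in Definition \ref{over}.

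\begin{theorem}[Booker--Street]\label{main}
Let $M$ be a horizontal monoid in a duoidal $\V$-category $\F$.
There is a bijection between
\begin{itemize}
\item[(i)] bimonoid structures on $M$, and
\item[(ii)] isomorphism classes of monoidal structures on the $\F_h$-category $\FM$ with $U:\FM\to\F_h$ strong monoidal into the vertical structure.
\end{itemize}
\end{theorem}

\begin{proof}
Both are in bijection with liftings: (i) by Proposition \ref{core}, and (ii) by Proposition \ref{normal}.
\end{proof}

\begin{remark}
Closedness and equalizers were used only to give a meaning to (ii).
When they are missing, Proposition \ref{core} still applies and takes the place of the theorem, with no need to pass to a cocompletion.
\end{remark}

\begin{example}
The parameters $X$ and $Y$ in (L1) cannot be dropped; that is, the theorem fails for monoidal structures on the ordinary category of modules.
The following standard example shows this (compare \cite{P81} and \cite{P96}).
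Let $\F$ be the category of $\mathbb{Z}/2$-graded vector spaces over a field $k$ of characteristic other than $2$, with $\ast=\circ=\otimes$ and with $\gamma$ given by the flip without signs.
Let $M=k[x]/(x^2)$ with $x$ odd.
Modules are $2$-periodic complexes, and the rule
$$(u\otimes v)x=u\otimes vx+(-1)^{|v|}\,ux\otimes v$$
makes their ordinary category monoidal, with strict monoidal forgetful functor.
However, $M$ has no bimonoid structure in $\F$.
The grading and the counit laws would force $\delta(x)=x\otimes1+1\otimes x$, whose square $2\,x\otimes x$ is not zero.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal Functors, Species and Hopf Algebras}, CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem{BM} M. Batanin and M. Markl, Centers and homotopy centers in enriched monoidal categories, \emph{Adv. Math.} 230 (2012), 1811--1858.

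\bibitem{Bohm} G. B\"ohm, \emph{Hopf Algebras and Their Generalizations from a Category Theoretical Point of View}, Lecture Notes in Mathematics 2226, Springer, 2018.

\bibitem{BCZ} G. B\"ohm, Y. Chen and L. Zhang, On Hopf monoids in duoidal categories, \emph{J. Algebra} 394 (2013), 139--172; arXiv:1212.1018.

\bibitem{BS} T. Booker and R. Street, Tannaka duality and convolution for duoidal categories, \emph{Theory Appl. Categ.} 28 (2013), no.~6, 166--205. Numbering follows arXiv:1111.5659.

\bibitem{Kas} C. Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem{LW} R. B. B. Lucyshyn-Wright, $\V$-graded categories and $\V$-$\mathcal{W}$-bigraded categories: Functor categories and bifunctors over non-symmetric bases, arXiv:2502.18557.

\bibitem{McC} P. McCrudden, Opmonoidal monads, \emph{Theory Appl. Categ.} 10 (2002), 469--485.

\bibitem{Moe} I. Moerdijk, Monads on tensor categories, \emph{J. Pure Appl. Algebra} 168 (2002), 189--208.

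\bibitem{P81} B. Pareigis, A non-commutative non-cocommutative Hopf algebra in ``nature'', \emph{J. Algebra} 70 (1981), 356--374.

\bibitem{P96} B. Pareigis, Reconstruction of hidden symmetries, \emph{J. Algebra} 183 (1996), 90--154; arXiv:hep-th/9412085.

\bibitem{Ver} J. Vercruysse, Hopf algebras---Variant notions and reconstruction theorems, arXiv:1202.3613.

\bibitem{Wood} R. J. Wood, \emph{Indicial Methods for Relative Categories}, PhD thesis, Dalhousie University, 1976.

\end{thebibliography}

\end{document}
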